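# The Exact Free Energy of Slowly Varying Critical Bubbles and a Universal Correction to the Effective Potential Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate of a thermal first-order phase transition is often estimated by integrating the one-loop effective potential over the critical bubble. The estimate is ambiguous where $V''<0$, and the derivative expansion that should correct it diverges at $V''=0$. Brahm and Lee found numerically that the real part of the effective potential, with a prefactor $\mu^4=V''(\phi_f)^2$, gives the rate up to an undetermined factor $X$. We determine $X$ for every bubble in which $V''$ varies slowly and has a nondegenerate minimum at the center. Everything beyond the first derivative correction reduces to a universal function of temperature, which we give explicitly. At high temperature its effect is to replace $\mu^4$ by $0.009988\,(V''_{\min})^2$. We prove that the relative error is $O(\delta\ln\frac1\delta)$, where $\delta$ is the derivative expansion parameter, and that a class of thick-wall potentials meets the assumptions. The two quartic bubbles of Brahm and Lee do not meet them, but the formula still reduces the discrepancy with their exact rates from factors of 57 and 23 to factors of 1.5 and 1.1.

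## 1. Introduction

### The Nucleation Rate and the Bubble Free Energy

Consider a scalar field in three space dimensions at temperature $T$, with a false vacuum at $\phi_f=0$ and $\mu^2=V''(0)$. The false vacuum decays through a critical bubble $\bar\phi(r)$ of energy $E_c$. This is a strictly monotone, exponentially decaying solution of $\nabla^2\bar\phi=V'(\bar\phi)$. Put

$$U=V''(\bar\phi),\qquad H=-\nabla^2+U,\qquad H_0=-\nabla^2+\mu^2 .$$

The operator $H$ has a negative eigenvalue $\omega_-^2$ and three translation zero modes. In the form used by Brahm and Lee [1], the one-loop rate [2] for $2\pi T>|\omega_-|$ is

$$\frac{\Gamma}{\mathcal V}=\frac{\mu^4}{2\pi}\Big(\frac{E_c}{2\pi T}\Big)^{3/2}\frac{|\omega_-|/2T}{\sin(|\omega_-|/2T)}\;e^{-(E_c+\Delta F^{sub})/T},\tag{1}$$

$$\Delta F^{sub}=\frac T2\sum_{n=-\infty}^{\infty}\ln\frac{k_n^8\,\det'(H+\nu_n^2)}{\det(H_0+\nu_n^2)}+F^{ct}.\tag{2}$$

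Here $\nu_n=2\pi nT$, $k_0=\mu$, and $k_n=|\nu_n|$ for $n\neq0$. The prime omits the four modes just named, and $F^{ct}$ contains the counterterms. Eq. (2) is the eigenvalue sum of Ref. [1], rewritten with the product formula for $\sinh$.

The determinants can be computed numerically [3], and fits exist for quartic potentials [4]. Analytic results cover the thin-wall expansion [5,6], which has recently been carried to high order [7], and a few special potentials [8]. The special case closest to this paper is the logarithmic potential [9]. There $H$ is exactly a harmonic oscillator, but the false vacuum has no finite mass.

### The Effective Potential and the Derivative Expansion

The first two terms of the derivative expansion [10] of $\ln[\det(H+s)/\det(H_0+s)]$ are

$$L(s)={\rm Re}\int d^3x\left\{-\frac{(U+s)^{3/2}-(\mu^2+s)^{3/2}}{6\pi}+\frac{\nabla^2U}{96\pi\,(U+s)^{1/2}}\right\}.\tag{3}$$

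We define

$$\Delta F^{der}=\frac T2\sum_nL(\nu_n^2)+F^{ct}.\tag{4}$$

Eqs. (2) and (4) are regulated with the same proper-time cutoff and have the same counterterms, so their difference is independent of the renormalization scheme.

The first term of Eq. (3) sums to $\Delta F^{pot}$, the integral of the real part of the effective potential ("Method A" of Ref. [1]). The $n=0$ part of the second term is the derivative correction used in Ref. [1]. The $n\ne0$ parts converge because $\int\nabla^2U=0$, and they vanish at high $T$.

Brahm and Lee wrote the rate as Eq. (1) with $\Delta F^{pot}$ in the exponent, multiplied by

$$X=e^{-(\Delta F^{sub}-\Delta F^{pot})/T}.$$

They estimated that $X$ typically lies between $10^{-2}$ and $10^2$, and found that the derivative correction predicts it badly. Higher terms do not help, since they are not integrable at $U=0$. Recent work still treats the local approximation as ill-defined for this reason and because of its imaginary part [11].

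### Scales, Assumptions, and Goals

We set $\mu=1$ except in final formulas. We work at one loop throughout, as in Ref. [1].

Let $U_0=U(0)$ and write

$$U(x)=U_0+W(\delta x),\qquad W_\infty=1-U_0 .$$

We call the bubble *slowly varying* if $\delta$ is small and the radial $C^4$ function $W$ satisfies:

- **(A1)** $W(0)=0$ and $\nabla^2W(0)=\frac32$. This defines $\delta$.
- **(A2)** $W(y)\ge c\min(|y|^2,1)$.
- **(A3)** $|\partial^\alpha(W-W_\infty)(y)|\le Ce^{-c|y|}$ for $|\alpha|\le4$.

$W$ may depend on $\delta$. The letters $c$ and $C$ always denote positive constants independent of $\delta$ and $T$. By (A2), $U_0=V''_{\min}$ is the least value of $V''$ in the bubble.

For $b>-\frac72$, put $b'=b+\frac72$ and define

$$G(b)=-\tfrac12\Big[\zeta'(-2,b')-2b\,\zeta'(-1,b')+(b^2-\tfrac14)\,\zeta'(0,b')\Big]-\frac{11b^3}{36}+\frac b8+\Big(\frac{b^3}6-\frac b8\Big)\ln|b|,\tag{5}$$

where $\zeta'$ is the derivative of the Hurwitz zeta function in its first argument.

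**Theorem.** *For a slowly varying critical bubble, let $\Omega=\frac25|V''_{\min}|$ and $x_n=\nu_n^2/\Omega$. Then $\Omega$ and $|\omega_-^2|$ both equal $\mu^2\delta\,[1+O(\delta)]$. Uniformly in $T>0$,*

$$\frac{\Delta F^{sub}-\Delta F^{der}}{T}=c_*-2\ln\frac{\Omega}{\mu^2}+\Theta+O\Big(\delta\ln\frac1\delta+\frac{\delta\mu}{T}\Big),\tag{6}$$

*where*

$$c_*=\tfrac12G(-\tfrac52)=\frac{\zeta(3)}{16\pi^2}-\frac54\zeta'(-1)+\frac34\ln2\pi+\frac{1285}{576}-\frac{55}{48}\ln\frac52=2.77378\ldots,$$

$$\Theta=\sum_{n\ge1}\big[G(x_n-\tfrac52)+4\ln x_n\big].$$

*For $T^2\ge\Omega$, $\Theta=O(\Omega/T^2)$.*

The reason is that the translation modes force $U_0$ to be of order $\delta$. The derivative expansion then fails only in a core of radius $\delta^{-1/2}$, where $H$ is nearly an oscillator. The error made there is the same for every potential.

The harmonic approximation at the bottom of a well is standard [12], and splitting a proper-time integral into a local part and a spectral part was used for bubbles in Ref. [5]. What is new, to our knowledge, is Eq. (6) with its error bound.

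Section 2 shows the mechanism in a solvable example. Section 3 exhibits slowly varying bubbles and proves the theorem. Section 4 compares with the quartic bubbles of Ref. [1].

## 2. The 1-Dimensional Kink

### Exact Results

For a positive integer $j$, take the kink with $\bar\phi'\propto{\rm sech}^j(x/j)$. Then

$$U=1-(1+1/j)\,{\rm sech}^2(x/j).$$

The case $j=2$ is the quartic kink of Ref. [1], and $U$ varies slowly for large $j$. This potential is reflectionless, so

$$\frac{\det(H+s)}{\det(H_0+s)}=\prod_{k=1}^j\frac{j\sqrt{1+s}-k}{j\sqrt{1+s}+k}.$$

Removing the single zero mode gives the term linear in $T$ at high temperature:

$$\Delta F^{sub}\simeq\frac T2\ln\frac{(j!)^2}{2\,(2j)!}.$$

### Effective Potential Results

With $a=\sqrt{1+1/j}$, the corresponding term from the effective potential is

$$\Delta F^{pot}\simeq\frac T2\,{\rm Re}\int(\sqrt U-1)\,dx=\frac{jT}2\Big[\ln j+a\ln\frac{a-1}{a+1}\Big].$$

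By Stirling's formula the difference is

$$\frac{\Delta F^{sub}-\Delta F^{pot}}T\simeq\frac14\ln(\pi e)+\frac12\ln j+O\Big(\frac{\ln j}j\Big).\tag{7}$$

An oscillator with level spacing $\Omega=2/j$ and a zero ground state gives the same answer. In units of $\Omega$, its zeta-regularized $\ln\det'$ is $\frac12\ln2\pi$, and its local approximation is $-\frac12(1+\ln2)$. Half the difference, with units restored, is $\frac12\ln(2\sqrt{\pi e}/\Omega)$, which is Eq. (7). The constant contains Furry's factor $\sqrt{e/\pi}$ from WKB theory [13].

For $j=2$, Eq. (7) gives $0.8828$. The exact value, left unexplained in Ref. [1], is $0.8720$.

## 3. Slowly Varying Critical Bubbles

### Classical Results

Slowly varying bubbles arise when the mass runs slowly with $\ln\phi$. Measure $\phi$ in units of the position of the barrier top, and let

$$V'(\phi)=\phi\,w(-\epsilon\ln\phi),\qquad\phi>0.\tag{8}$$

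Here $w$ is smooth, bounded and nondecreasing, with bounded derivatives, $w(0)=0$ and $w'(0)=1$. We require $w-1$ and its derivatives to decay exponentially at $+\infty$.

**Proposition.** *For small $\epsilon$, the potential (8) has a critical bubble. Every such bubble satisfies (A1)–(A3), with $\delta=\epsilon+O(\epsilon^2)$, and $\bar\phi(0)\to e^{3/2}$ as $\epsilon\to0$.*

Only $\phi<5$ is sampled, so $V$ may be altered beyond that point to supply a true vacuum. One example is $V=\frac12\phi^2-\phi^{2+\epsilon}/(2+\epsilon)$, whose profile is known to approach a Gaussian [14]. Choosing $w=1$ for large argument gives infinitely differentiable potentials.

*Proof.* A positive, decreasing radial solution exists whenever $V''(0)>0$, $V$ takes a negative value, and $V'$ grows more slowly than $\phi^5$ [15]. All three conditions hold here.

Write $\bar\phi=e^{-S(\rho)/\epsilon}$ with $\rho=\epsilon r$, and put $p=S'$ and $q=p/\rho>0$. The bubble equation and its derivative are

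$$\epsilon\,(p'+2p/\rho)=p^2-w(S),\tag{9}$$

$$\mathcal Mq\equiv\epsilon\,(q''+4q'/\rho)-2pq'=q\,[2q-w'(S)].\tag{10}$$

*First bounds.* If $p>2$ at some $\rho\ge1$, Eq. (9) gives $\epsilon p'\ge p^2/2$ from there on, and $p$ blows up. So $p\le2$ for $\rho\ge1$, and $q$ attains its maximum. At that maximum Eq. (10) gives $2q\le\sup w'$.

At the origin $w(S(0))=-3\epsilon q(0)$, so $|S|\le C(\rho^2+\epsilon)$ everywhere. We can therefore fix a constant $a$ with

$$|w'(S)-1|\le\tfrac12\chi,\qquad\chi=a(\rho^2+100\epsilon).$$

*Barriers.* Suppose $q-\frac12(1+\chi)$ had a positive maximum. There $\mathcal Mq\le\frac12\mathcal M\chi\le5a\epsilon$, while the right side of Eq. (10) is at least $\chi/4\ge25a\epsilon$. Hence $q\le\frac12(1+\chi)$.

Next let $f=1-\chi$, and suppose the minimum $\theta$ of $2q/f^2$ over $\{f>0\}$ is less than 1. At the minimum,

$$\mathcal Mq\ge\tfrac\theta2\mathcal M(f^2)\ge\theta\epsilon\,(4a^2\rho^2-10af),\qquad q\,(2q-w')\le-\tfrac\theta4f^2\chi .$$

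Eq. (10) then requires

$$\tfrac14f^2\chi+4a^2\epsilon\rho^2\le10a\epsilon f .$$

If $f\ge\frac12$, the left side is at least $12.5\,a\epsilon f$. If $f<\frac12$, it is at least $\frac18f^2+a\epsilon\ge f\sqrt{a\epsilon/2}$. Both are impossible for small $\epsilon$. Combining the two barriers,

$$|q-\tfrac12|\le C(\rho^2+\epsilon),\qquad S(0)=-\tfrac32\epsilon+O(\epsilon^2).\tag{11}$$

*Away from the center.* Fix a small $\rho_0$ such that $q\ge\frac14$ on $[0,\rho_0]$. For $\rho\ge\rho_0$ we have $w(S)\ge c$. If $p^2$ ever fell below $c/2$ there, Eq. (9) would drive $p$ negative. So $p$ is bounded above and away from zero.

Differentiating Eq. (9) $k$ times gives

$$\epsilon\,(p^{(k)})'-2(p-\epsilon/\rho)\,p^{(k)}=g_k,$$

where $g_k$ is bounded once $p,\dots,p^{(k-1)}$ are. If $|p^{(k)}|$ exceeded $\sup|g_k|/\inf p$ anywhere, it would grow exponentially and $p^{(k-1)}$ would be unbounded. By induction, each derivative of $p$ is bounded on $\rho\ge\rho_0$, uniformly in $\epsilon$. The same argument applies to any smaller fixed $\rho_0$.

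*Near the center.* Let $S_k=(\rho^{-1}\partial_\rho)^kS$, so that $S_1=q$. Eq. (10) can be written

$$(\rho^4\bar\phi^2q')'=\epsilon^{-1}\rho^4\bar\phi^2\,q(2q-w'),$$

and $q(2q-w')=O(\rho^2+\epsilon)$ by Eq. (11). For $\rho\le\sqrt\epsilon$, integrate from 0; on this range $\bar\phi$ changes by a bounded factor. For $\sqrt\epsilon\le\rho\le\rho_0$, integrate from $\rho_0$, using

$$\bar\phi^2(\rho')\le\bar\phi^2(\rho)\,e^{-(\rho'^2-\rho^2)/4\epsilon}\qquad(\rho\le\rho'\le\rho_0).$$

Both cases give $|q'|\le C\rho$, so $S_2$ is bounded.

For $k=3,4$, applying $(\rho^{-1}\partial_\rho)^k$ to Eq. (9) gives

$$\epsilon\Big(S_k''+\frac{2k+2}\rho S_k'\Big)-2pS_k'=(4kq-w'+2k\rho^2S_2)\,S_k+\tilde g_k,$$

where $\tilde g_k$ is bounded once $S_1,\dots,S_{k-1}$ are. After shrinking $\rho_0$, the coefficient of $S_k$ exceeds 1. The maximum principle then bounds $S_k$ on $[0,\rho_0]$. Thus the Cartesian derivatives of $S$ of orders 1 to 4 are bounded everywhere.

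Finally, $U=w(S)-\epsilon w'(S)$. Eq. (11) gives $\nabla^2U(0)=\frac32\epsilon^2[1+O(\epsilon)]$, which fixes $\delta$. Condition (A2) holds because $S-S(0)\ge\rho^2/8$ on $[0,\rho_0]$ and $w(S)\ge c$ beyond. Condition (A3) holds because $S\ge c\rho$ for $\rho\ge\rho_0$. ∎

### Exact Results: The Low-Lying Spectrum

We now prove the theorem, using only (A1)–(A3). With $z=\sqrt\delta\,x$,

$$H=U_0+\delta h,\qquad h=-\nabla_z^2+Q(z),\qquad Q(z)=\delta^{-1}W(\sqrt\delta\,z).$$

Likewise $H_0=U_0+\delta h_\infty$, with the constant potential $Q_\infty=W_\infty/\delta$.

The label "o" refers to the oscillator $Q_o=|z|^2/4$. Its levels are $N+\frac32$, with degeneracy $\frac12(N+1)(N+2)$. Since $W$ is even, (A1) and (A3) give

$$|\partial^\alpha(W-\tfrac14|y|^2)|\le C|y|^{4-|\alpha|},\qquad|\alpha|\le4 .\tag{12}$$

**Lemma 1.** *The min–max values $\lambda_1\le\lambda_2\le\cdots$ of $h$ satisfy*

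$$\big|(1+\lambda_j)^{-1}-(1+\lambda_j^o)^{-1}\big|\le C\delta .$$

*The same holds within each angular momentum sector.*

*Proof.* Eq. (12), (A2) and the boundedness of $W$ give $|Q-Q_o|\le C\delta\,QQ_o$. Integration by parts gives

$$\|h\psi\|^2\ge\|Q\psi\|^2-\sup|\nabla^2Q|\,\|\psi\|^2 .$$

So $Q(h+1)^{-1}$ is bounded uniformly in $\delta$, and similarly for the oscillator. Therefore

$$\|(h+1)^{-1}-(h_o+1)^{-1}\|=\|(h+1)^{-1}(Q-Q_o)(h_o+1)^{-1}\|\le C\delta,$$

and the min–max principle completes the proof. ∎

The translation modes have no radial node, so they are the ground states of the $\ell=1$ sector. Hence

$$-U_0/\delta=\tfrac52+O(\delta),\qquad\lambda_1=\tfrac32+O(\delta),\qquad\lambda_5=\tfrac72+O(\delta).\tag{13}$$

The modes omitted in Eq. (2) are thus $\lambda_1,\dots,\lambda_4$. Since $\omega_-^2=U_0+\delta\lambda_1$, this also proves the first statement of the theorem.

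### Exact Results: The Heat Trace

Define

$$K(\tau)={\rm Tr}\,(e^{-\tau h}-e^{-\tau h_\infty}),$$

$$K^{loc}(\tau)=\int\frac{d^3z}{(4\pi\tau)^{3/2}}\Big[e^{-\tau Q}\Big(1-\frac{\tau^2}{12}\nabla^2Q\Big)-e^{-\tau Q_\infty}\Big],$$

and $D=K-K^{loc}$. The proper-time integral of $K^{loc}$ gives Eq. (3). For the oscillator the terms with $Q_\infty$ are absent, and

$$D_o(\tau)=\big(2\sinh\tfrac\tau2\big)^{-3}-\tau^{-3}+\tfrac18\tau^{-1}=O(\tau)\qquad(\tau\to0).$$

**Lemma 2.** *For $0<\tau\le2$, $\;|D-D_o|\le C\min(\tau,\delta)$.*

*Proof.* We use the Feynman–Kac formula, expanding each path about its centroid as in Ref. [16]. Let $\beta_v$, $0\le v\le1$, be a standard Brownian bridge minus its average over $v$. Then

$$\int_0^1\beta_v\,dv=0,\qquad\mathbb E\int_0^1\beta_v^i\beta_v^j\,dv=\tfrac1{12}\delta^{ij},$$

and $B=\sqrt2\sup|\beta_v|$ has Gaussian tails. Put

$$t=\tau/\delta,\qquad P(\xi)=t\,W(\xi/\sqrt t),\qquad A(u)=\int_0^1P(\xi+\sqrt2\,u\beta_v)\,dv .$$

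Then

$$K(\tau)=(4\pi)^{-3/2}\tau^{-3}\int d^3\xi\;\mathbb E\big[e^{-A(\tau)}-e^{-tW_\infty}\big].$$

Expand in $u$ at fixed $P$. The odd orders vanish in expectation, and orders 0 and 2 give $K^{loc}$. Thus

$$D(\tau)=(4\pi)^{-3/2}\tau^{-3}\int_0^\tau du\,\frac{(\tau-u)^3}6\int d^3\xi\;\mathbb E\,\partial_u^4e^{-A}.$$

The same formula holds for the oscillator, with $P_o=|\xi|^2/4$. It therefore suffices to show that, for $u\le2$,

$$\int d^3\xi\;\mathbb E\,\big|\partial_u^4e^{-A}-\partial_u^4e^{-A_o}\big|\le C\min(1,1/t).\tag{14}$$

The derivative $\partial_u^4e^{-A}$ is $e^{-A}$ times a sum of products of one to four derivatives of $A$, of total order 4. So (A3) gives

$$|\partial_u^4e^{-A}|\le Ce^{-A}(t^{-1}+t^2)B^4\int_0^1e^{-c|\xi+\sqrt2u\beta_v|/\sqrt t}\,dv .\tag{15}$$

The last factor has $\xi$-integral $Ct^{3/2}$. For the oscillator, $|\partial_u^4e^{-A_o}|\le C(1+B)^8e^{-|\xi|^2/4}$. These two bounds prove Eq. (14) for $t\le1$.

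Now let $t\ge1$. If $B\le|\xi|/4$, the path stays at distance at least $|\xi|/2$ from the origin, and (A2) gives $A\ge c\min(|\xi|^2,t)$. The event $B>|\xi|/4$ has probability at most $Ce^{-c|\xi|^2}$. With Eq. (15) and the oscillator bound, it follows that the region $|\xi|>\sqrt t$ contributes $O(e^{-ct})$ to Eq. (14).

For $|\xi|\le\sqrt t$, put $M=1+|\xi|+B$. For $0\le k\le4$, Eq. (12) gives

$$|\partial_u^k(A-A_o)|\le CM^4/t,\qquad|\partial_u^kA|+|\partial_u^kA_o|\le CM^4 .$$

The integrand of Eq. (14) is then at most

$$Ct^{-1}\,\mathbb E\big[M^{20}e^{-\min(A,A_o)}\big]\le Ct^{-1}e^{-c|\xi|^2}.$$

Integrating over $\xi$ proves Eq. (14). ∎

Let $K'=K-\sum_{j\le4}e^{-\tau\lambda_j}$, and define $K_o'$ in the same way.

**Lemma 3.** *For $\tau\ge2$, $\;|K'-K_o'|\le C\delta\,e^{-3\tau}$.*

*Proof.* Since $Q\ge0$, the heat kernel of $h$ is bounded by the free one. Duhamel's formula and the Cauchy–Schwarz inequality for Hilbert–Schmidt operators give the trace-norm bound

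$$\|e^{-h}-e^{-h_\infty}\|_1\le C\,\|Q-Q_\infty\|_{L^1}\int_0^1[v(1-v)]^{-3/4}dv\le C\delta^{-5/2}.$$

Krein's trace formula [17] provides a function $\mathcal N(v)$ with

$$K(\tau)=\int_0^1\tau v^{\tau-1}\mathcal N(v)\,dv,\qquad\int|\mathcal N|\le\|e^{-h}-e^{-h_\infty}\|_1 .$$

For $v>e^{-Q_\infty}$, $\mathcal N(v)$ is the number of eigenvalues of $e^{-h}$ above $v$.

Choose $\Lambda=c_0/\delta<Q_\infty$ with $c_0$ small and fixed. Splitting the integral at $v=e^{-\Lambda}$,

$$K(\tau)=\sum_j\big(e^{-\tau\lambda_j}-e^{-\tau\Lambda}\big)_++O\big(\delta^{-5/2}\,\tau\,e^{-(\tau-1)\Lambda}\big).$$

The oscillator obeys the same formula with remainder $O(\Lambda^3e^{-\tau\Lambda})$. Both remainders are $O(\delta e^{-3\tau})$.

If $\min(\lambda_j,\lambda_j^o)<\Lambda$ and $c_0$ is small enough, Lemma 1 gives

$$\lambda_j\ge0.95\,\lambda_j^o,\qquad|\lambda_j-\lambda_j^o|\le C\delta(\lambda_j^o)^2 .$$

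The terms with $j\ge5$ therefore differ in total by at most

$$C\delta\sum_{j\ge5}(\lambda_j^o)^2\,\tau\,e^{-0.95\,\tau\lambda_j^o}\le C\delta\,e^{-3\tau},$$

because $0.95\times\frac72>3$. ∎

### Exact Results: The Free Energy

For $s\ge0$, put $b=(s+U_0)/\delta$, so that $H+s=\delta(h+b)$. By Eq. (13), $b>-2.6$ for small $\delta$. Define

$$\mathcal D(s)=\ln\frac{\det'(H+s)}{\det(H_0+s)}-L(s)+4\ln\delta .$$

For $b>0$ the proper-time representation gives

$$\mathcal D=-\int_0^\infty\frac{d\tau}\tau\,e^{-b\tau}D(\tau)-\sum_{j\le4}\ln(\lambda_j+b).\tag{16}$$

Since $|D|\le C\tau$ at small $\tau$, the cutoff can be removed, both here and in the sum over $n$.

*Continuation to negative $b$.* Splitting the integral at $\tau=2$ gives

$$\mathcal D=-\int_0^2\frac{d\tau}\tau e^{-b\tau}D-\int_2^\infty\frac{d\tau}\tau e^{-b\tau}K'+\sum_{j\le4}\eta(\lambda_j+b)+J(b).\tag{17}$$

Here

$$\eta(v)=-\ln v-\int_2^\infty e^{-v\tau}\,\frac{d\tau}\tau$$

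is an entire function, with $\eta'(v)=(e^{-2v}-1)/v$. The last term is

$$J(b)=\int\frac{d^3z}{(4\pi)^{3/2}}\Big[\Psi_{-3/2}(Q+b)-\Psi_{-3/2}(Q_\infty+b)-\tfrac1{12}\nabla^2Q\;\Psi_{1/2}(Q+b)\Big],$$

where

$$\Psi_\alpha(v)=\int_2^\infty\tau^{\alpha-1}e^{-v\tau}d\tau=\Gamma(\alpha)\,v^{-\alpha}+\text{(entire function)}.$$

The regulated logarithm of the determinant ratio is analytic for ${\rm Re}\,b>-3$, and so are the first three terms of Eq. (17). Hence Eq. (17) remains true for $b\le0$, provided we take the real part of $\Psi_\alpha$ on its cut, just as in Eq. (3). With that convention,

$$|\Psi_\alpha(v)|\le C(1+|v|^{-1/2})\,e^{-2v}\qquad(v\ge-3,\ \alpha=-\tfrac32,\tfrac12).$$

*Comparison with the oscillator.* For small $c_0$, the region $Q<\Lambda$ is a ball in which $Q$ increases with $|z|$. Using $v=Q$ as the coordinate, Eq. (12) gives

$$d^3z=16\pi\sqrt v\,[1+O(\delta v)]\,dv,\qquad\nabla^2Q=\tfrac32+O(\delta v).$$

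For the oscillator these relations hold without the error terms. The region $Q\ge\Lambda$ and the subtraction involving $Q_\infty$ contribute at most a power of $1/\delta$ times $e^{-2(\Lambda+b)}$. Therefore

$$|J-J_o|\le C\delta\,e^{-2b}.$$

Let $\mathcal D_o(b)$ be the right side of Eq. (17) for the oscillator. By Lemma 3, Lemma 1 and the last bound, the second, third and fourth terms of Eq. (17) differ from their oscillator values by at most $C\delta/(b+3)$.

For the first term we use Lemma 2 and $\min(\tau,\delta)\le2\delta(1-e^{-\tau/\delta})$. The difference is at most

$$C\delta\int_0^\infty\frac{d\tau}\tau\,e^{-(b+3)\tau}(1-e^{-\tau/\delta})=C\delta\ln\Big(1+\frac1{\delta(b+3)}\Big).$$

Since $\delta(b+3)\ge\frac13(s+\delta)$, we conclude that

$$|\mathcal D(s)-\mathcal D_o(b)|\le C\delta\ln\Big(1+\frac1{s+\delta}\Big).\tag{18}$$

*The oscillator value.* For $b>0$,

$$\int_0^\infty\frac{d\tau\,\tau^{\gamma-1}}{\Gamma(\gamma)}\,e^{-b\tau}D_o=\sum_j(\lambda_j^o+b)^{-\gamma}-\frac{b^{3-\gamma}}{(\gamma-1)(\gamma-2)(\gamma-3)}+\frac{b^{1-\gamma}}{8(\gamma-1)}.$$

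This holds for $\gamma>3$ and continues analytically to $\gamma=0$. The $\gamma$-derivative there is the integral in Eq. (16), and the four logarithms in Eq. (16) remove the terms $j\le4$.

A level at $\lambda^o+b=v$ has degeneracy $\frac12[(v-b)^2-\frac14]$, so

$$\sum_{j\ge5}(\lambda_j^o+b)^{-\gamma}=\tfrac12\big[\zeta(\gamma-2,b')-2b\,\zeta(\gamma-1,b')+(b^2-\tfrac14)\,\zeta(\gamma,b')\big].$$

Differentiating gives $\mathcal D_o=G$, as defined in Eq. (5). For $b<0$, taking the real part replaces $\ln b$ by $\ln|b|$.

From Eq. (16), $G(b)=-4\ln b+O(1/b)$ at large $b$, and the error term has derivative $O(1/b^2)$. Together with Eq. (5) this gives

$$bG'(b)+4=O\big(1/(b+3)\big)\qquad(b>-2.6).\tag{19}$$

It also shows that the $n$th term of $\Theta$ is $O(1/x_n)$ at large $x_n$, which proves the last statement of the theorem.

*The Matsubara sum.* By Eqs. (2) and (4),

$$\frac{\Delta F^{sub}-\Delta F^{der}}T=\frac12\sum_n\big[\mathcal D(\nu_n^2)-4\ln\delta+8\ln k_n\big].$$

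For $s=\nu_n^2$ we have $b=(\Omega/\delta)(x_n-\frac52)$, with $\Omega/\delta=1+O(\delta)$. By Eq. (19), replacing $G(b)-4\ln\delta$ by $G(x_n-\frac52)-4\ln\Omega$ changes each term by no more than the bound in Eq. (18).

The $n=0$ term then gives $c_*-2\ln\Omega$, with error $O(\delta\ln\frac1\delta)$. The value of $c_*$ follows from $\zeta'(0)=-\frac12\ln2\pi$ and $\zeta'(-2)=-\zeta(3)/4\pi^2$. The other terms give $\Theta$, with error at most

$$C\delta\sum_{n\ge1}\ln(1+\nu_n^{-2})\le\frac{C\delta}{2T}.$$

This proves Eq. (6). ∎

### Effective Potential and Derivative Expansion Results

The theorem gives the factor of Brahm and Lee as

$$X=e^{-c_*-\Theta}\,\frac{\Omega^2}{\mu^4}\;e^{-(\Delta F^{der}-\Delta F^{pot})/T}\,\Big[1+O\Big(\delta\ln\frac1\delta+\frac{\delta\mu}T\Big)\Big].\tag{20}$$

Let $T\ge\mu$. The $n=0$ part of $\Delta F^{der}-\Delta F^{pot}$ is

$$\frac T{384\pi\delta}\Big[\int W^{-3/2}|\nabla W|^2\,d^3y+o(1)\Big].$$

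An integration by parts shows that the other parts are positive. Thus $X\le e^{-c/\delta}$, and $X$ is not confined to any fixed range. The first derivative correction must be kept.

Ref. [1] also tried adding $Y^3(\hat a+\hat b\ln Y^2)$, with $Y=|U|^{1/2}/T$, to the thermal function $2\pi^2V_T/T^4$ where $U<0$. It found no good universal values of the two constants. Eq. (6) explains why.

As $\delta\to0$, $\int_{U<0}|U|^{3/2}d^3x\to\frac{125}8\pi^2$. Any $\hat b\ne0$ therefore adds a $T\ln T$ term, which Eq. (6) excludes. With $\hat b=0$, one would need

$$\hat a=\tfrac{16}{125}\big[c_*-2\ln(\Omega/\mu^2)\big]+o(1),$$

which depends on the potential.

## 4. Quartic Thick-Wall Bubbles

Brahm and Lee computed the exact free energy numerically for

$$V=\tfrac12\phi^2-\tfrac13(2\kappa+1)\phi^3+\tfrac12\kappa\phi^4,\qquad\kappa=1.5,\ 2.5 .$$

The virial identity $\int(6V-\bar\phi V')\,d^3x=0$ reads $\int\bar\phi^2(\kappa\bar\phi-1)(\bar\phi-2)\,d^3x=0$, so $\bar\phi(0)>1/\kappa$. Both bubbles therefore pass through $\phi=(2\kappa+1)/6\kappa$, where $V''$ takes its least value

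$$V''_{\min}=1-\frac{(2\kappa+1)^2}{6\kappa}.$$

This minimum lies on a shell, and these bubbles have no small parameter. The theorem does not apply, and the comparison in Table 1 is empirical.

| $\kappa$ | $V''_{\min}$ | sub | pot | der | der $+\,c_*-2\ln\Omega$ | $\Gamma/\Gamma^{pot}$ | $\Gamma/\Gamma^{new}$ |
|---|---|---|---|---|---|---|---|
| 1.5 | $-7/9$ | 49.52 | 45.47 | 43.98 | 49.09 | 0.017 | 0.65 |
| 2.5 | $-7/5$ | 17.17 | 14.05 | 13.35 | 17.28 | 0.044 | 1.12 |

**Table 1:** Coefficient of $T$ in $\Delta F$ at high temperature, and the resulting ratios of exact to approximate rates. The columns "sub", "pot" and "der" are quoted from Tables 4 and 5 of Ref. [1].

The derivative correction alone moves the estimate the wrong way. Adding the universal term, with no fitted parameter, removes most of the discrepancy. Other definitions of $\Omega$, such as $|\omega_-^2|$, are equivalent as $\delta\to0$ but would give different numbers here.

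## 5. Conclusions: A Universal Prefactor

For slowly varying bubbles, the real part of the effective potential and its first derivative correction contain every term of $\Delta F/T$ that grows as a power of $1/\delta$. The remainder is set by the core of the bubble, and the scale that belongs in the prefactor is $V''_{\min}$ in place of $\mu^2$. For $T\ge\mu$, Eqs. (1) and (6) give

$$\boxed{\;\frac\Gamma{\mathcal V}=\mathcal A\,\frac{(V''_{\min})^2}{2\pi}\Big(\frac{E_c}{2\pi T}\Big)^{3/2}e^{-(E_c+\Delta F^{der})/T}\,\Big[1+O\Big(\delta\ln\frac1\delta\Big)\Big]\;}\tag{21}$$

with

$$\mathcal A=\tfrac4{25}\,e^{-c_*}=0.009988\ldots$$

At lower temperatures, down to $2\pi T=|\omega_-|$, one multiplies by $e^{-\Theta}\,(|\omega_-|/2T)/\sin(|\omega_-|/2T)$. The relative error is then at most $O(\sqrt\delta)$. Only the bubble profile and integrals over it are needed; no determinant has to be computed.

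Two limitations remain. We have no error bound when the minimum of $V''$ lies on a shell, as it does for thin-wall quartic bubbles, where the expansions of Refs. [5–7] apply instead. Also, the weak-coupling limit is taken before $\delta\to0$, and we do not claim that higher loops are small uniformly in $\delta$.
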